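\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Vanishing discount problem]{The vanishing discount problem for
monotone systems of Hamilton-Jacobi equations: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{systems of Hamilton-Jacobi equations, vanishing discount,
comparison principle}
\subjclass[2020]{35B40, 35F50, 49L25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ishii and Jin that the solutions
of a discounted, convex, coercive and monotone system of Hamilton-Jacobi
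equations converge as the discount factor tends to zero, provided the limit
system is solvable. One convex combination shows that a subsolution of the
limit system which lies below a discounted solution lies below all those
with smaller discount factor, and the convergence follows at once.
The proof uses no Mather measures, convex duality or optimal curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T^n$ be the flat torus, let $\I=\{1,\ldots,m\}$, and let
$H_i\in C(\T^n\times\R^n\times\R^m)$ for $i\in\I$. The subject of this note
is the weakly coupled system
\begin{equation}\tag{P$_\lambda$}\label{Pl}
\lambda v_i^\lambda(x)+H_i(x,Dv_i^\lambda(x),v^\lambda(x))=0
\quad\text{in }\T^n,\ i\in\I,
\end{equation}
with discount factor $\lambda\ge0$ and unknown
$v^\lambda=(v_i^\lambda)_{i\in\I}:\T^n\to\R^m$. With the notation
$H[u]=(H_i(x,Du_i(x),u(x)))_{i\in\I}$, it reads
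$\lambda v^\lambda+H[v^\lambda]=0$.

The vanishing discount problem asks whether $v^\lambda$ has a limit as
$\lambda\to0+$. Standard estimates give convergence along subsequences to
solutions of (P$_0$). Since (P$_0$) may have many solutions, the difficulty
is to show that all subsequences lead to the same one.

For convex scalar equations this was done by Davini, Fathi, Iturriaga and
Zavidovique \cite{DFIZ}, by means of Mather measures. Suitable versions of
these measures were later built for second-order equations, by the adjoint
method in \cite{MT} and by convex duality in \cite{IMT}. Systems with linear
coupling were treated by Davini and Zavidovique \cite{DZ} and by Ishii
\cite{I1}. Ishii and Jin \cite{IJ} proved the convergence for nonlinear
coupling. They represent $v^\lambda$ by Green-Poisson measures, obtained
from a minimax theorem and an approximation of the Hamiltonian, and pass
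from these to Mather measures. Recently, Ni and Zavidovique \cite{NZ} found
a short proof of the scalar theorem, which produces Mather measures as
limits of time averages along truncated calibrated curves.

Our aim is to prove the convergence theorem of \cite[Section 5]{IJ} directly
from the comparison principle. The hypotheses are exactly those of
\cite{IJ}. The first is coercivity: for all $i\in\I$ and $R>0$,
\begin{equation}\tag{H1}\label{H1}
\lim_{|p|\to\infty}\ \inf_{x\in\T^n,\ |u|<R}H_i(x,p,u)=\infty.
\end{equation}
The second is convexity: for all $(x,i)\in\T^n\times\I$,
\begin{equation}\tag{H2}\label{H2}
(p,u)\mapsto H_i(x,p,u)\ \text{ is convex on }\R^n\times\R^m.
\end{equation}
The third is monotonicity: for all $(x,p)\in\T^n\times\R^n$, $u,v\in\R^m$
and $k\in\I$,
\begin{equation}\tag{H3}\label{H3}
u_k-v_k=\max_{i\in\I}(u_i-v_i)\ge0
\quad\Longrightarrow\quad H_k(x,p,u)\ge H_k(x,p,v).
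\end{equation}
The last is solvability of the limit system:
\begin{equation}\tag{H4}\label{H4}
\text{there is a solution of (P$_0$) in }C(\T^n)^m.
\end{equation}
Convergence can fail without convexity in $p$ \cite{Zi}, and also without
convexity in $u$ \cite{I2}.

The idea is as follows. If $w$ is a subsolution of (P$_0$) with
$w\le v^\mu$, and if $0<\lambda<\mu$, then
\[
\Big(1-\frac\lambda\mu\Big)w+\frac\lambda\mu\,v^\mu
\]
is a subsolution of \eqref{Pl} lying above $w$, so that $w\le v^\lambda$.
This applies to any subsequential limit of the $v^\lambda$, lowered by a
small constant. Each subsequential limit therefore lies below every other.

The closest argument known to us is that of Cannarsa, Gaubert, Mendico and
Quincampoix \cite[Section 3]{CGMQ}. It concerns a different limit, that of
the rescaled value functions $\lambda V_\lambda$ of a control problem
without controllability. There too a cluster point is lowered by a small
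constant and combined with one discounted solution to give subsolutions for
other discount factors. In our setting $\lambda v^\lambda$ tends to zero,
and the convex combination above is what makes such a scheme work for
$v^\lambda$ itself. Its weights are those of the resolvent identity for
accretive operators \cite{CL}, and the passage from one subsequence to the
whole family resembles the ergodic theorem for linear pseudo-resolvents
\cite[Chapter VIII]{Y}. Comparison between two discount factors is also
known to give monotone convergence in the special case where constants are
subsolutions of the limit equation; see, for instance, \cite{Za}. None of
these results is used below.

Section 2 recalls the textbook facts on viscosity solutions that we need
and proves a comparison lemma. Section 3 contains the convergence theorem
and, as a by-product, a formula for the limit. The other results of
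\cite{IJ}, on representation by measures and on the ergodic problem, are
neither used nor reproved.

\section{Preliminaries}

Inequalities between vectors of $\R^m$ are meant componentwise. We write
$\one=(1,\ldots,1)\in\R^m$, and $\|u\|=\max_{x,i}|u_i(x)|$ for
$u\in C(\T^n)^m$. An immediate consequence of \eqref{H3} is that
\begin{equation}\label{shift}
H_i(x,p,u-c\one)\le H_i(x,p,u)\le H_i(x,p,u+c\one)
\quad\text{for all }c\ge0.
\end{equation}

Solutions are understood in the viscosity sense. Thus $u\in C(\T^n)^m$ is a
subsolution (resp., supersolution) of \eqref{Pl} if
\[
\lambda u_i(x)+H_i(x,D\phi(x),u(x))\le0\quad(\text{resp., }\ge0)
\]
whenever $i\in\I$, $\phi\in C^1(\T^n)$ and $u_i-\phi$ has a local maximum
(resp., minimum) at $x$, and a solution if it is both. Under \eqref{H1} and
\eqref{H3}, Perron's method gives a continuous solution $v^\lambda$ of
\eqref{Pl} for each $\lambda>0$; see \cite{IK}. This fact serves only to
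define $v^\lambda$.

We use two standard properties of viscosity solutions. Both follow from the
scalar theory (see \cite[Chapter II]{BCD}), applied for each $i$ to the
continuous Hamiltonian $(x,p)\mapsto\lambda u_i(x)+H_i(x,p,u(x))$.

\begin{enumerate}
\item[(A)] Assume \eqref{H1}. Every subsolution $u$ of \eqref{Pl} is
Lipschitz continuous and satisfies $\lambda u+H[u]\le0$ a.e. Its Lipschitz
constant is bounded in terms of $H$ and upper bounds for $\lambda$ and
$\|u\|$. (By \eqref{H1}, each $u_i$ is a viscosity subsolution of
$|Du_i|\le K$, with $K$ depending only on these data.)

\item[(B)] If $\lambda_j\to0$ and solutions of (P$_{\lambda_j}$) converge
uniformly to $v$, then $v$ is a solution of (P$_0$).
\end{enumerate}

The comparison principle for monotone systems is classical \cite{EL,IK}.
For completeness we prove the form that we need, by the usual
mollification.

\begin{lemma}\label{comparison}
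Assume \eqref{H2} and \eqref{H3}, and let $\lambda>0$. If
$u\in\Lip(\T^n)^m$ satisfies $\lambda u+H[u]\le0$ a.e.\ and
$v\in C(\T^n)^m$ is a supersolution of \eqref{Pl}, then $u\le v$.
\end{lemma}

\begin{proof}
Let $\rho_\ep$ be a standard mollifier supported in the ball of radius
$\ep$, and set $u^\ep=\rho_\ep*u$. The functions $u$ and $Du_i$ are bounded
and $H_i$ is uniformly continuous on compact sets. Hence there are numbers
$\omega(\ep)\ge0$, tending to zero with $\ep$, such that for all $(x,i)$,
\[
\lambda u_i(y)+H_i(x,Du_i(y),u(y))\le\omega(\ep)
\quad\text{for a.e. $y$ with }|y-x|\le\ep.
\]
Integrating against $\rho_\ep(x-y)\,dy$ and using \eqref{H2} and Jensen's
inequality, we get $\lambda u^\ep+H[u^\ep]\le\omega(\ep)\one$ everywhere.

Let $M$ be the maximum of $u_i^\ep(y)-v_i(y)$ over $(y,i)\in\T^n\times\I$,
attained at $(x,k)$. If $M\ge0$, then the supersolution property with test
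function $u_k^\ep$, followed by \eqref{H3}, gives
\begin{align*}
0&\le\lambda v_k(x)+H_k(x,Du_k^\ep(x),v(x))\\
&\le\lambda v_k(x)+H_k(x,Du_k^\ep(x),u^\ep(x))\le-\lambda M+\omega(\ep).
\end{align*}
So $M\le\omega(\ep)/\lambda$ in any case, and we let $\ep\to0$.
\end{proof}

In particular, by (A), the solution $v^\lambda$ is unique for $\lambda>0$.

\section{Convergence in the vanishing discount problem}

\begin{theorem}[Ishii and Jin \cite{IJ}]\label{main}
Assume \eqref{H1}--\eqref{H4}, and for $\lambda>0$ let $v^\lambda$ be the
solution of \eqref{Pl}. Then, as $\lambda\to0+$, the whole family
$v^\lambda$ converges in $C(\T^n)^m$ to a solution $v^0$ of
\emph{(P$_0$)}.
\end{theorem}

The hypotheses of the theorem are in force throughout this section. The
first lemma is the usual compactness estimate, as in \cite{DFIZ,IJ}.

\begin{lemma}\label{compact}
The family $(v^\lambda)_{0<\lambda\le1}$ is relatively compact in
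$C(\T^n)^m$.
\end{lemma}

\begin{proof}
Let $u$ be a solution of (P$_0$) and $c=\|u\|$. By \eqref{shift} and
$u-c\one\le0\le u+c\one$, the functions $u-c\one$ and $u+c\one$ are,
respectively, a subsolution and a supersolution of \eqref{Pl}. By (A) and
Lemma \ref{comparison}, $u-c\one\le v^\lambda\le u+c\one$. The family is
thus bounded, hence equi-Lipschitz by (A), and the Arzel\`a-Ascoli theorem
applies.
\end{proof}

The second lemma is the key step.

\begin{lemma}\label{key}
Let $0<\lambda<\mu$, and let $w\in\Lip(\T^n)^m$ satisfy $H[w]\le0$ a.e.
If $w\le v^\mu$, then $w\le v^\lambda$.
\end{lemma}

\begin{proof}
Set $\theta=\lambda/\mu$ and $z=(1-\theta)w+\theta v^\mu$, so that
$w\le z\le v^\mu$. By (A), $z$ is Lipschitz continuous and
$H[v^\mu]\le-\mu v^\mu$ a.e. Hence, by \eqref{H2},
\[
H[z]\le(1-\theta)H[w]+\theta H[v^\mu]\le-\lambda v^\mu\le-\lambda z
\quad\text{a.e.}
\]
Lemma \ref{comparison} gives $z\le v^\lambda$, and so $w\le v^\lambda$.
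\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cV$ be the set of limits in $C(\T^n)^m$ of sequences $v^{\lambda_j}$
with $\lambda_j\to0+$. By Lemma \ref{compact}, $\cV$ is nonempty and it
suffices to show that it has only one element. By (B), its elements solve
(P$_0$).

Let $v,w\in\cV$ and $\ep>0$, and choose $\mu>0$ with $\|v^\mu-w\|\le\ep$.
Then $w-\ep\one\le v^\mu$. By (A) and \eqref{shift}, $w$ is Lipschitz
continuous and $H[w-\ep\one]\le0$ a.e. Lemma \ref{key} therefore gives
\[
w-\ep\one\le v^\lambda\quad\text{for all }\lambda\in(0,\mu).
\]
Letting $\lambda\to0$ along a sequence for which $v^\lambda\to v$, and then
$\ep\to0$, we obtain $w\le v$. By symmetry, $w=v$.
\end{proof}

The theorem is now proved. The same computation identifies the limit in
terms of $H$ alone, by a formula analogous to the one found in
\cite[Section 3]{CGMQ} for the limit of $\lambda V_\lambda$. Let $\cW$ be
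the set of all $w\in\Lip(\T^n)^m$ such that, for some $u\in\Lip(\T^n)^m$
and $\mu>0$,
\[
H[w]\le0\quad\text{and}\quad\mu w+H[u]\le0\quad\text{a.e. in }\T^n.
\]

\begin{corollary}\label{formula}
The limit in Theorem \ref{main} is given by
\[
v_i^0(x)=\sup\{w_i(x):w\in\cW\}\quad\text{for }(x,i)\in\T^n\times\I.
\]
\end{corollary}

\begin{proof}
Given $\ep>0$, choose $\mu>0$ with $v^0-\ep\one\le v^\mu$. By (A) and
\eqref{shift}, $v^0-\ep\one$ belongs to $\cW$, with $u=v^\mu$. So the
supremum is at least $v_i^0(x)$.

Conversely, let $w\in\cW$, with associated $u$ and $\mu$. By \eqref{shift}
we may subtract a large multiple of $\one$ from $u$ and assume $u\le w$.
For $0<\lambda<\mu$, set $z^\lambda=w+(\lambda/\mu)(u-w)\le w$. By
\eqref{H2}, $H[z^\lambda]\le-\lambda w\le-\lambda z^\lambda$ a.e., so that
$z^\lambda\le v^\lambda$ by Lemma \ref{comparison}. Letting $\lambda\to0$
gives $w\le v^0$.
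\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal control and
viscosity solutions of Hamilton-Jacobi-Bellman equations}, Birkh\"auser,
Boston, 1997.

\bibitem{CGMQ} P. Cannarsa, S. Gaubert, C. Mendico and M. Quincampoix,
\emph{Analysis of the vanishing discount limit for optimal control problems
in continuous and discrete time}, arXiv:2306.07234.

\bibitem{CL} M. G. Crandall and T. M. Liggett, \emph{Generation of
semi-groups of nonlinear transformations on general Banach spaces},
Amer. J. Math. \textbf{93} (1971), 265--298.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique,
\emph{Convergence of the solutions of the discounted Hamilton-Jacobi
equation}, Invent. Math. \textbf{206} (2016), 29--55.

\bibitem{DZ} A. Davini and M. Zavidovique, \emph{Convergence of the
solutions of discounted Hamilton-Jacobi systems}, Adv. Calc. Var.
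\textbf{14} (2021); arXiv:1702.07530.

\bibitem{EL} H. Engler and S. M. Lenhart, \emph{Viscosity solutions for
weakly coupled systems of Hamilton-Jacobi equations}, Proc. London Math.
Soc. (3) \textbf{63} (1991), 212--240.

\bibitem{I1} H. Ishii, \emph{The vanishing discount problem for monotone
systems of Hamilton-Jacobi equations. Part 1: linear coupling}, Math. Eng.
\textbf{3} (2021), Paper No. 032.

\bibitem{I2} H. Ishii, \emph{An example in the vanishing discount problem
for monotone systems of Hamilton-Jacobi equations}, arXiv:2006.02769.

\bibitem{IJ} H. Ishii and L. Jin, \emph{The vanishing discount problem for
monotone systems of Hamilton-Jacobi equations. Part 2: Nonlinear coupling},
Calc. Var. Partial Differential Equations \textbf{59} (2020);
arXiv:1906.07979.

\bibitem{IK} H. Ishii and S. Koike, \emph{Viscosity solutions for monotone
systems of second-order elliptic PDEs}, Comm. Partial Differential
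Equations \textbf{16} (1991), 1095--1128.

\bibitem{IMT} H. Ishii, H. Mitake and H. V. Tran, \emph{The vanishing
discount problem and viscosity Mather measures. Part 1: The problem on a
torus}, J. Math. Pures Appl. (9) \textbf{108} (2017), 125--149.

\bibitem{MT} H. Mitake and H. V. Tran, \emph{Selection problems for a
discount degenerate viscous Hamilton-Jacobi equation}, Adv. Math.
\textbf{306} (2017), 684--703.

\bibitem{NZ} P. Ni and M. Zavidovique, \emph{Nonlinear selection in
vanishing discount problems for Hamilton-Jacobi equations},
arXiv:2611.15399.

\bibitem{Y} K. Yosida, \emph{Functional analysis}, 6th ed., Springer,
Berlin, 1980.

\bibitem{Za} M. Zavidovique, \emph{Convergence of solutions for some
degenerate discounted Hamilton-Jacobi equations}, Anal. PDE \textbf{15}
(2022), 1287--1311.

\bibitem{Zi} B. Ziliotto, \emph{Convergence of the solutions of the
discounted Hamilton-Jacobi equation: a counterexample}, J. Math. Pures
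Appl. (9) \textbf{128} (2019), 330--338.

\end{thebibliography}

\end{document}
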